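\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{{\partial\Omega}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Linear growth and bounded boundary data]{\bf No integrand of linear growth attains all bounded boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for scalar convex functionals of linear growth. We show that neither ellipticity of the integrand nor convexity of the domain gives existence or uniqueness for bounded data. On every $C^1$ domain in dimension $N\geq2$ there is a characteristic function for which the problem has no solution, while the relaxed problem has a continuum of minimisers missing the datum almost everywhere. For the $\mu$-elliptic model integrands with $1<\mu<2$ we also find the exact regularity which restores existence: on a $C^2$ domain, all data in $W^{s,1}$ are attained if and only if $s\geq\mu-1$ for $N\geq3$, and $s\geq 2(\mu-1)/(\mu+1)$ for $N=2$.
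\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet problem for a functional of linear growth reads
\begin{equation}\label{D}\tag{D}
\min\bigg\{\int_\Omega F(Du):\ u\in BV(\Omega),\ Tu=f\bigg\}.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $N\geq2$, $T$ is the trace operator, $f\in L^1(\pO)$, and
\begin{equation}\label{H}\tag{H}
F:\R^N\to\R\text{ is convex},\qquad F(0)=0,\qquad 0<F(\xi)\leq\Lambda|\xi|\ \text{ for }\xi\neq0.
\end{equation}
The choice $F(\xi)=|\xi|$ gives the least gradient problem, and $F(\xi)=\sqrt{1+|\xi|^2}-1$ gives the non-parametric Plateau problem. Every strictly convex integrand of linear growth satisfies \eqref{H} after subtraction of an affine function, which does not change the solutions.

The boundary condition may be lost along a minimising sequence. One therefore minimises a relaxed functional $J_f$, in which the condition is replaced by a penalty (see \cite{GMS} and Section \ref{sec:prelim}), and asks whether its minimisers attain the datum. For sufficiently elliptic integrands they are unique up to additive constants \cite{BS,Bil}, so attainment also decides uniqueness.

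Two mechanisms are known to force attainment. The first is the curvature of the boundary. It gives solutions for continuous data in the Plateau problem \cite{JS} and in the least gradient problem \cite{SWZ}. Recently Meyer \cite{Mey} proved attainment of data in $BV$, or in $W^{\alpha,p}$ with $\alpha p\geq2$, for a wide class of integrands under mean convexity conditions. This mechanism can fail for bounded data. On a disk, Baldo and Modica \cite{BM} found such data for which the relaxed Plateau problem has more than one solution. Spradlin and Tamasan \cite{ST} showed that the characteristic function of a fat Cantor set need not be the trace of a least gradient function; see also \cite{DosS,Kli}. G\'orny \cite{Gor} tuned their construction to show that the solvable data on a disk depend on the norm which defines the total variation.

The second mechanism is the ellipticity of the integrand, and it needs no convexity of the domain. Beck, Bul\'i\v{c}ek and Maringov\'a \cite{BBM} proved, for a class of integrands $F(\xi)=\Phi(|\xi|)$, that Lipschitz solutions exist for all $C^{1,1}$ data on all regular domains exactly when
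\begin{equation}\label{eq:BBM}
\int_1^\infty t\,\Phi''(t)\,dt=\infty.
\end{equation}
The standard examples are the $\mu$-elliptic integrands
\begin{equation}\label{eq:model}
F_\mu(\xi)=|\xi|-\frac{(1+|\xi|)^{2-\mu}-1}{2-\mu},\qquad 1<\mu<2,
\end{equation}
for which $\Phi''(t)=(\mu-1)(1+t)^{-\mu}$. For recent work on uniqueness and boundary behaviour with H\"older continuous data, see \cite{BF}.

Our concern is the question which these results leave open: does \eqref{eq:BBM}, or any stronger condition compatible with linear growth, give existence or uniqueness for all bounded data? We know of no earlier counterexample for an integrand satisfying \eqref{eq:BBM}, and the Cantor-type examples listed above concern the area or a norm in the plane. Our main result says that the answer is negative for every integrand, domain and dimension.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain of class $C^1$, let $F$ satisfy \eqref{H}, and let $\varepsilon\in(0,1)$. There is a Borel set $K\subset\pO$, such that $K$ and $\pO\setminus K$ have positive surface measure, with the following properties for $f=\chi_K$.
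\begin{enumerate}
\item Every minimiser of $J_f$ has oscillation at most $\varepsilon$. In particular, problem \eqref{D} has no solution, either in $BV(\Omega)$ or in $W^{1,1}(\Omega)$.
\item There is a minimiser $u$ of $J_f$ with $0\leq u\leq\varepsilon$ such that $u+c$ is a minimiser for every $c\in[0,1-\varepsilon]$. For $0<c<1-\varepsilon$, the trace of $u+c$ differs from $f$ almost everywhere.
\end{enumerate}
\end{theorem}

For the area, this extends the non-uniqueness of Baldo and Modica to all dimensions and all $C^1$ domains. It also gives a converse to the classical existence theorem for superlinear integrands.

\begin{corollary}\label{cor:tonelli}
Let $\Omega$ be as above, and let $\Phi:[0,\infty)\to[0,\infty)$ be convex and vanish only at zero. The functional $\int_\Omega\Phi(|\nabla u|)\,dx$ has a minimiser in $W^{1,1}(\Omega)$ with trace $f$, for every bounded $f$ having an extension of finite energy, if and only if $\Phi(t)/t\to\infty$ as $t\to\infty$.
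\end{corollary}

Thus some regularity of the datum is always needed. Our second result finds how much. We assume \eqref{H} and, for some $\mu\in(1,2)$ and $c_0,C_0>0$,
\begin{equation}\label{Hmu}\tag{H$_\mu$}
c_0|\xi|^{2-\mu}-C_0\leq|\xi|-F(\xi)\leq C_0(1+|\xi|)^{2-\mu}.
\end{equation}
This covers \eqref{eq:model}, and requires neither smoothness nor radial symmetry of $F$.

\begin{theorem}\label{thm:threshold}
Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, and let $F$ satisfy \eqref{H} and \eqref{Hmu}. Set
$$s_*=\frac{2(\mu-1)}{\mu+1}\quad\text{if }N=2,\qquad s_*=\mu-1\quad\text{if }N\geq3.$$
\begin{enumerate}
\item If $s_*\leq s<1$ and $f\in W^{s,1}(\pO)$, then every minimiser of $J_f$ has trace $f$. In particular, \eqref{D} has a solution.
\item If $0<s<s_*$, there is a compact set $K\subset\pO$ with $\chi_K\in W^{s,1}(\pO)$ such that \eqref{D} has no solution for $f=\chi_K$.
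\end{enumerate}
\end{theorem}

The first part allows discontinuous and unbounded data, and assumes nothing about the sign of the curvature.

The idea behind both counterexamples comes from \cite{Gor}. There, a Cantor set is built one generation at a time, and the gaps are chosen so that two competing configurations of chords are tied for one norm, while a strict inequality holds for another. The strict inequality, repeated in all generations, rules out a solution. In our setting level sets need not be minimal surfaces, so we compare boundary fluxes instead of chords. Each generation carries exactly the same flux as the previous one through every cell, and stays strictly below the largest flux which $F$ can support. In the limit the flux is extremal almost everywhere, but the minimisers have not had room to reach the datum.

Section \ref{sec:prelim} collects the facts on functionals of linear growth which we use. Section \ref{sec:construction} contains the construction and the proof of Theorem \ref{thm:main}. In Section \ref{sec:threshold} we prove Theorem \ref{thm:threshold}, using a comparison argument for existence and an explicit perforated set for nonexistence.

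\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega$ is bounded, open, connected and of class $C^1$, and $F$ satisfies \eqref{H}. We write $\nu$ for the outer normal, $\sigma$ for the surface measure on $\pO$, $d(x)=\operatorname{dist}(x,\pO)$ and $\Omega_t=\{x\in\Omega:d(x)<t\}$. The symbol $\osc$ means essential oscillation in $\Omega$. For the theory of $BV$ functions we refer to \cite{AFP}.

\begin{definition}
Let $\phi(\xi)=\lim_{t\to\infty}F(t\xi)/t$. For $u\in BV(\Omega)$ with $Du=\nabla u\,dx+D^su$, we define the measure
$$F(Du)=F(\nabla u)\,dx+\phi\Big(\frac{dD^su}{d|D^su|}\Big)|D^su|,$$
and $\phi(Du)$ in the same way. The relaxed functional is
$$J_f(u)=\int_\Omega F(Du)+\int_\pO\phi\big((f-Tu)\nu\big)\,d\sigma.$$
\end{definition}

The function $\phi$ is convex and positively $1$-homogeneous. By \eqref{H} and convexity, there is $\lambda>0$, and for each $\eta>0$ a constant $C_\eta$, such that
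\begin{equation}\label{eq:growth}
\lambda|\xi|\leq\phi(\xi)\leq\Lambda|\xi|,\qquad \phi(\xi)\leq(1+\eta)F(\xi)+C_\eta,\qquad|\xi|\leq\eta+C_\eta F(\xi).
\end{equation}
For bounded continuous $\psi\geq0$, the functional $\int_\Omega\psi\,F(Du)$ is lower semicontinuous under $L^1$ convergence. Since $F(0)=0$, the chain rule gives
\begin{equation}\label{eq:split}
F(Du)=F\big(D\min\{u,l\}\big)+F\big(D(u-l)_+\big)\qquad(l\in\R),
\end{equation}
and likewise for $\phi$. We use the following classical theorem; see \cite{GMS} and \cite{BS}.

\begin{theorem}\label{thm:relax}
For every $f\in L^1(\pO)$, the functional $J_f$ has a minimiser in $BV(\Omega)$, and
$$\min J_f=\inf\bigg\{\int_\Omega F(\nabla u)\,dx:\ u\in W^{1,1}(\Omega),\ Tu=f\bigg\}.$$
\end{theorem}

Hence the solutions of \eqref{D} are the minimisers of $J_f$ with trace $f$, and a minimiser in $W^{1,1}(\Omega)$ with trace $f$ also solves \eqref{D}.

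We set $p=\phi(\nu)$ and $q=\phi(-\nu)$. These are continuous functions on $\pO$ with values in $[\lambda,\Lambda]$. The next inequality is a version of the standard trace inequality with almost optimal constant.

\begin{lemma}\label{lem:trace}
For every $\eta>0$ there is $C_\eta$ such that all $v\in BV(\Omega)$ satisfy
$$\int_\pO\phi(Tv\,\nu)\,d\sigma\leq(1+\eta)\int_\Omega\phi(Dv)+C_\eta\int_\Omega|v|\,dx.$$
\end{lemma}

\begin{proof}
The set $W=\{z:z\cdot\xi\leq\phi(\xi)\text{ for all }\xi\}$ is convex, contains $0$, and has support function $\phi$. By continuity of $\nu$ and a partition of unity, there are smooth fields $Z^\pm:\R^N\to W$ with $(1+\eta)Z^+\cdot\nu\geq p$ and $(1+\eta)Z^-\cdot\nu\leq-q$ on $\pO$. Apply the Gauss--Green formula to $Z^+$ and $\max\{v,0\}$, and to $Z^-$ and $\min\{v,0\}$. Adding the results and using \eqref{eq:split} gives the claim.
\end{proof}

Finally, we recall Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}.

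\begin{lemma}\label{lem:iteration}
Let $r>1$, and let $A:[l_0,\infty)\to[0,\infty)$ be nonincreasing with $(l'-l)A(l')^{1/r}\leq CA(l)$ for $l'>l\geq l_0$. Then $A$ vanishes at $l_0+C'A(l_0)^{1-1/r}$, where $C'$ depends only on $C$ and $r$.
\end{lemma}

\section{Construction}\label{sec:construction}

We first rewrite the problem for a characteristic function in terms of a boundary flux. We then describe one generation of the construction, and finally show that it can be repeated while the oscillation of all minimisers stays small.

\subsection{Basic idea}

Let $\mathcal B=\{v\in BV(\Omega):0\leq v\leq1\}$. For $g\in L^\infty(\pO)$, put
$$I_g(v)=\int_\Omega F(Dv)-\int_\pO g\,Tv\,d\sigma,$$
and let $\mathcal M(g)$ be the set of minimisers of $I_g$ in $\mathcal B$. For a Borel set $K\subset\pO$, we write
$$g_K=p\,\chi_K-q\,\chi_{\pO\setminus K}.$$

\begin{lemma}\label{lem:flux}
The set of minimisers of $J_{\chi_K}$ in $BV(\Omega)$ is $\mathcal M(g_K)$.
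\end{lemma}

\begin{proof}
Let $u$ minimise $J_{\chi_K}$ and set $v=(u-1)_+$. By \eqref{eq:split},
$$J_{\chi_K}(u)=J_{\chi_K}(\min\{u,1\})+\int_\Omega F(Dv)+\int_\pO q\,Tv\,d\sigma.$$
Thus $Dv=0$ and $Tv=0$, so $u\leq1$. Similarly $u\geq0$. It remains to note that $J_{\chi_K}=I_{g_K}+\int_Kp\,d\sigma$ on $\mathcal B$.
\end{proof}

If $g_K$ has zero mean, then adding a constant does not change $I_{g_K}$. So we only have to find such a set $K$ for which all elements of $\mathcal M(g_K)$ have small oscillation. The following computation serves as motivation and is not used in the proofs.

\begin{example}
Take $F=F_\mu$ on the interval $(0,L)$, and prescribe the flux $\theta\in(0,1)$ at $L$ and $-\theta$ at $0$. The unconstrained minimisers are affine, with oscillation
$$L\big((1-\theta)^{-1/(\mu-1)}-1\big).$$
This blows up as $\theta\to1$, so the extremal flux cannot be imposed at once. However, for each $\theta<1$ it is small if $L$ is small. We will raise the flux in steps $\theta_k\to1$, making each increase felt only in a boundary layer whose width is chosen after $\theta_k$. The required cancellation comes from gaps in $K$, for which there is room only if $N\geq2$.
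\end{example}

\subsection{Notation}\label{sec:notation}

For $\theta\in[0,1]$, let
$$\mathcal G_\theta=\bigg\{g\in L^\infty(\pO):\ -\theta q\leq g\leq\theta p,\ \int_\pO g\,d\sigma=0\bigg\}.$$
The weak* topology on $\mathcal G_1$ is compact and metrisable, and we fix a metric $\varrho$ for it. For $g\in\mathcal G_1$, set
$$m(g)=\sup\{\osc u:\ u\in\mathcal M(g)\}.$$

One generation is constructed as follows. Suppose that $\theta g_K\in\mathcal G_\theta$, and fix $\theta'\in(\theta,1)$ and $j\in\mathbb N$.
\begin{enumerate}
\item Divide both $K$ and $\pO\setminus K$ into finitely many Borel cells of diameter at most $1/j$.
\item In each cell $Q$ choose a Borel set $Q'\subset Q$ such that
$$\theta'\int_{Q'}(p+q)\,d\sigma=(\theta'-\theta)\int_Q|g_K|\,d\sigma.$$
This is possible because $\sigma$ has no atoms.
\item Let $K^j$ be obtained from $K$ by removing $Q'$ for each $Q\subset K$, and adding $Q'$ for each $Q\subset\pO\setminus K$.
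\end{enumerate}
The choice in the second step gives, in every cell, the equality
\begin{equation}\label{eq:tie}
\int_Q\theta'g_{K^j}\,d\sigma=\int_Q\theta g_K\,d\sigma.
\end{equation}
Consequently,
\begin{equation}\label{eq:generation}
\begin{gathered}
\theta'g_{K^j}\in\mathcal G_{\theta'},\qquad\theta'g_{K^j}\to\theta g_K\ \text{ weakly* as }j\to\infty,\\
\sigma(K^j\triangle K)\leq\frac{\Lambda}{2\lambda}\,\sigma(\pO)\,(1-\theta).
\end{gathered}
\end{equation}
For the convergence, test \eqref{eq:tie} against continuous functions and use their density in $L^1(\pO)$. For the last bound, note that $1-\theta/\theta'\leq1-\theta$.

\subsection{Main results}

The first statement holds up to and including the extremal flux.

\begin{proposition}\label{prop:stability}
For every $g\in\mathcal G_1$ the set $\mathcal M(g)$ is nonempty. If $g_j\to g$ weakly* in $\mathcal G_1$ and $u_j\in\mathcal M(g_j)$, then a subsequence of $(u_j)$ converges in $L^1(\Omega)$ to an element of $\mathcal M(g)$.
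\end{proposition}

\begin{proof}
On $\mathcal B$ we have $I_g(v)\geq\int_\Omega F(Dv)-\Lambda\sigma(\pO)$, and $I_g(0)=0$. Hence minimisers and minimising sequences are bounded in $BV(\Omega)$, uniformly in $g$. Also, $I_{g_j}(v)\to I_g(v)$ for fixed $v$. Both claims therefore follow if we prove that
\begin{equation}\label{eq:liminf}
\liminf_{j\to\infty}I_{g_j}(v_j)\geq I_g(v)
\end{equation}
whenever $v_j\in\mathcal B$ is bounded in $BV(\Omega)$ and $v_j\to v$ in $L^1(\Omega)$.

Fix $\eta\in(0,1)$ and $t>0$, and let $\psi=(1-d/t)_+$. Since $-q\leq g_j\leq p$, we have $g_j\,r\leq\phi(r\nu)$ for all $r\in\R$. We apply Lemma \ref{lem:trace} to $\psi(v_j-v)$, and then use the subadditivity of $\phi$ and \eqref{eq:growth}. This gives
$$\int_\pO g_j\,T(v_j-v)\,d\sigma\leq(1+\eta)^2\int_\Omega\psi\,F(Dv_j)+C_\eta|\Omega_t|+2\Lambda|Dv|(\Omega_t)+o(1)$$
as $j\to\infty$. By lower semicontinuity of $\int_\Omega(1-\psi)F(D\,\cdot)$,
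$$\liminf_{j\to\infty}I_{g_j}(v_j)\geq\int_\Omega(1-\psi)F(Dv)-\int_\pO g\,Tv\,d\sigma-C\eta-C_\eta|\Omega_t|-2\Lambda|Dv|(\Omega_t),$$
where $C$ depends only on $\Lambda$ and $\sup_j|Dv_j|(\Omega)$. Letting $t\to0$ and then $\eta\to0$ proves \eqref{eq:liminf}.
\end{proof}

The strict inequality $\theta<1$ lets us pass from $L^1$ estimates to uniform ones.

\begin{proposition}\label{prop:sup}
Let $\theta<1$. There is $C_\theta$ such that, for $g\in\mathcal G_\theta$, $u\in\mathcal M(g)$ and $l\in[0,1]$,
\begin{align*}
\esssup u&\leq l+C_\theta|\{u>l\}|^{1/N}\quad\text{if }|\{u>l\}|\leq|\Omega|/2,\\
\essinf u&\geq l-C_\theta|\{u<l\}|^{1/N}\quad\text{if }|\{u<l\}|\leq|\Omega|/2.
\end{align*}
\end{proposition}

\begin{proof}
Write $A(l)=|\{u>l\}|$ and $v=(u-l)_+$. Comparing $u$ with $\min\{u,l\}\in\mathcal B$, we get from \eqref{eq:split} that
$$\int_\Omega F(Dv)\leq\int_\pO g\,Tv\,d\sigma\leq\theta\int_\pO\phi(Tv\,\nu)\,d\sigma.$$
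Choose $\eta>0$ with $\theta(1+\eta)^2<1$. We have $v\leq1$, and both $v$ and $\nabla v$ vanish almost everywhere on $\{u\leq l\}$. Thus Lemma \ref{lem:trace} and \eqref{eq:growth} bound the right-hand side by
$$\theta(1+\eta)^2\int_\Omega F(Dv)+CA(l).$$
It follows that $|Dv|(\Omega)\leq CA(l)$, with $C$ independent of $g$, $u$ and $l$. If $A(l)\leq|\Omega|/2$, the Sobolev--Poincar\'e inequality gives, for $l'>l$,
$$(l'-l)A(l')^{(N-1)/N}\leq\|v\|_{L^{N/(N-1)}(\Omega)}\leq CA(l).$$
The same holds at all higher levels, so Lemma \ref{lem:iteration} yields the first estimate. The second is proved in the same way, comparing $u$ with $\max\{u,l\}$ and taking $v=\min\{u-l,0\}$.
\end{proof}

\begin{proposition}\label{prop:usc}
If $\theta<1$ and $g_j\to g$ weakly* in $\mathcal G_\theta$, then $\limsup_jm(g_j)\leq m(g)$.
\end{proposition}

\begin{proof}
After passing to a subsequence, choose $u_j\in\mathcal M(g_j)$ with $\osc u_j$ tending to the upper limit. By Proposition \ref{prop:stability}, we may assume that $u_j\to u\in\mathcal M(g)$ in $L^1(\Omega)$. If $l>\esssup u$, then $|\{u_j>l\}|\to0$. By Proposition \ref{prop:sup}, or trivially if $l>1$, we obtain $\limsup_j\esssup u_j\leq l$. Likewise, $\liminf_j\essinf u_j\geq\essinf u$. Hence $\lim_j\osc u_j\leq\osc u\leq m(g)$.
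\end{proof}

We can now carry out the construction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta_k=1-2^{-k}$ for $k\geq0$. We choose sets $K_k$ and radii $r_k>0$ such that the fluxes $g_k=\theta_kg_{K_k}$ satisfy
$$g_k\in\mathcal G_{\theta_k},\qquad m(g_k)<\varepsilon.$$
Start with $K_0=\emptyset$. Then $g_0=0$, the set $\mathcal M(0)$ consists of constants, and $m(g_0)=0$.

Suppose that $K_k$ has been chosen. By Proposition \ref{prop:stability}, there is $r_k>0$ such that
\begin{equation}\label{eq:radius}
g\in\mathcal G_1,\quad\varrho(g,g_k)\leq r_k,\quad u\in\mathcal M(g)\quad\Longrightarrow\quad\operatorname{dist}_{L^1}(u,\mathcal M(g_k))\leq2^{-k}.
\end{equation}
Apply the procedure of Section \ref{sec:notation} to $K_k$, with $\theta=\theta_k$ and $\theta'=\theta_{k+1}$, and let $K_{k+1}$ be the resulting set for a large $j$. By \eqref{eq:generation} and Proposition \ref{prop:usc}, we can choose $j$ so that
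$$m(g_{k+1})<\varepsilon,\qquad\varrho(g_{k+1},g_k)\leq2^{i-k-1}r_i\quad\text{for all }i\leq k.$$
This completes the induction.

By \eqref{eq:generation}, $\sum_k\sigma(K_{k+1}\triangle K_k)<\infty$. Hence $\chi_{K_k}\to\chi_K$ in $L^1(\pO)$ for some Borel set $K$, and $g_k\to g_K$ in $L^1(\pO)$ and weakly*. In particular $g_K\in\mathcal G_1$. Since $g_K$ has zero mean, both $K$ and its complement have positive measure. Moreover, $\varrho(g_K,g_i)\leq r_i$ for every $i$. By \eqref{eq:radius}, every $u\in\mathcal M(g_K)$ is an $L^1$ limit of functions in $\mathcal B$ with oscillation less than $\varepsilon$. So $\osc u\leq\varepsilon$.

By Lemma \ref{lem:flux}, these functions are exactly the minimisers of $J_{\chi_K}$. None of them has trace $\chi_K$, so Theorem \ref{thm:relax} gives (1). For (2), take any minimiser and subtract its essential infimum. The resulting function $u$ satisfies $0\leq u\leq\varepsilon$. For $c\in[0,1-\varepsilon]$, the function $u+c$ lies in $\mathcal B$ and has the minimal value of $I_{g_K}$, because $g_K$ has zero mean. Its trace takes values in $[c,c+\varepsilon]$, which proves the last claim.
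\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tonelli}]
If $\Phi(t)/t\to\infty$, minimising sequences are weakly precompact in $W^{1,1}(\Omega)$, and the direct method applies. Otherwise $F(\xi)=\Phi(|\xi|)$ satisfies \eqref{H}. The datum from Theorem \ref{thm:main} then has an extension of finite energy by Theorem \ref{thm:relax}, but there is no minimiser with this trace.
\end{proof}

\section{The regularity threshold}\label{sec:threshold}

In this section $\Omega$ is of class $C^2$ and $F$ also satisfies \eqref{Hmu}. Then $\phi(\xi)=|\xi|$ and $p=q=1$. We write $\alpha=2-\mu\in(0,1)$. Near $\pO$ the distance $d$ is of class $C^2$, the nearest point projection $\pi$ onto $\pO$ is of class $C^1$, and we extend the normal by $\nu=-\nabla d$. For $E\subset\pO$ we use the seminorm
$$[h]_{s,E}=\int_E\int_E\frac{|h(x)-h(y)|}{|x-y|^{N-1+s}}\,d\sigma(x)\,d\sigma(y).$$
The space $W^{s,1}(\pO)$ consists of the $h\in L^1(\pO)$ with $[h]_{s,\pO}<\infty$.

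\subsection{Existence}

By \eqref{Hmu}, a steep ramp costs less than a jump of the same height. The next proposition compares this saving with the cost of fitting the ramp under the datum. For $l\in\R$ and $\delta>0$, let
$$\Theta_{l,\delta}(r)=\delta^{-1}\min\{(r-l)_+,\delta\}.$$

\begin{proposition}\label{prop:ramp}
Let $u$ minimise $J_f$, and set $U=\Theta_{l,\delta}(u)$ and $h=\Theta_{l,\delta}(f)$. There are $C,t_0>0$, depending only on $F$, $\Omega$ and $\delta$, such that for all $t\in(0,t_0)$ and all Lipschitz $\zeta:\pO\to[0,1]$,
\begin{equation}\label{eq:ramp}
\int_\pO(\zeta-TU)_+\,d\sigma\leq C\big(|Du|(\Sigma)+t^{1-\mu}E\big),
\end{equation}
where $\Sigma=\{x\in\Omega:d(x)\leq t,\ \pi(x)\in\operatorname{supp}\zeta\}$ and
$$E=t^2\int_\pO|\nabla\zeta|^2\,d\sigma+\int_\pO(\zeta-h)_+\,d\sigma.$$
\end{proposition}

\begin{proof}
In $\Omega_{2t}$ define $\beta=\zeta\circ\pi-d/t$, $S=\{\beta>U\}$ and $w=(\beta-U)_+$. Then $S\subset\Sigma$ and $0\leq w\leq\chi_S$. We extend $w$ by zero and compare $u$ with $v=u+\delta w$. Put
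$$G(\xi)=|\xi|-F(\xi),\qquad J^0_f(u)=|Du|(\Omega)+\int_\pO|Tu-f|\,d\sigma,$$
so that $J_f(u)=J^0_f(u)-\int_\Omega G(\nabla u)\,dx$.

We first estimate $J^0_f$. Both $r\mapsto\delta\Theta_{l,\delta}(r)$ and $r\mapsto r-\delta\Theta_{l,\delta}(r)$ are nondecreasing. Therefore the coarea formula gives
$$J^0_f(u)=\delta J^0_h(U)+J^0_{f-\delta h}(u-\delta U).$$
By the triangle inequality,
$$J^0_f(v)-J^0_f(u)\leq\delta\big(J^0_h(U+w)-J^0_h(U)\big).$$
In $\Omega_{2t}$ we have $U+w=\max\{U,\beta\}$ and $\beta-w=\min\{U,\beta\}$. The total variation is submodular, so
\begin{align*}
|D(U+w)|(\Omega)-|DU|(\Omega)&\leq\int_{\Omega_{2t}}|\nabla\beta|\,dx-|D(\beta-w)|(\Omega_{2t})\\
&\leq\int_{\Omega_{2t}}\big(|\nabla\beta|-\nu\cdot\nabla\beta\big)\,dx+\int_{\Omega_{2t}}\nu\cdot Dw.
\end{align*}
The two terms in $\nabla\beta=\nabla(\zeta\circ\pi)+\nu/t$ are orthogonal. Hence the first integrand is at most $\frac t2|\nabla(\zeta\circ\pi)|^2$, and its integral is at most $Ct^2\int_\pO|\nabla\zeta|^2d\sigma$. By the Gauss--Green formula,
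\begin{equation}\label{eq:GG}
\bigg|\int_{\Omega_{2t}}\nu\cdot Dw-\int_\pO Tw\,d\sigma\bigg|\leq C|S|.
\end{equation}
On the boundary, $Tw=(\zeta-TU)_+$ and
$$|TU+Tw-h|-|TU-h|\leq-Tw+2(\zeta-h)_+.$$
Adding these estimates, we find $J^0_f(v)-J^0_f(u)\leq C(E+|S|)$.

Since $\nabla v=\nabla u$ almost everywhere outside $S$, the minimality of $u$ now gives
$$\int_SG(\nabla v)\,dx\leq\int_SG(\nabla u)\,dx+C(E+|S|).$$
Almost everywhere in $S$ we have $\nabla v=\nabla(u-\delta U)+\delta\nabla\beta$, with $|\nabla(u-\delta U)|\leq|\nabla u|$ and $|\nabla\beta|\geq1/t$. Thus $(\delta/t)^\alpha\leq|\nabla v|^\alpha+|\nabla u|^\alpha$ there, and \eqref{Hmu} yields
$$t^{-\alpha}|S|\leq C\int_S(1+|\nabla u|)^\alpha\,dx+CE.$$
We use Young's inequality in the form $y^\alpha\leq\eta t^{-\alpha}+C_\eta t^{1-\alpha}y$, with a small fixed $\eta$, and multiply by $t^{\alpha-1}=t^{1-\mu}$. We obtain
$$|S|/t\leq C\big(|S|+|Du|(\Sigma)+t^{1-\mu}E\big).$$
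For small $t_0$, the term $C|S|$ is absorbed on the left.

Finally, $\nabla w=(\nabla\beta-\nabla U)\chi_S$ and $|D^sw|\leq|D^sU|$, and $Dw$ is concentrated on $\Sigma$. Hence $\int\nu\cdot Dw\leq|S|/t+\delta^{-1}|Du|(\Sigma)$. Together with \eqref{eq:GG}, this proves \eqref{eq:ramp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(1)]
Let $u$ minimise $J_f$. It suffices to prove $Tu\geq f$, since the same result for $F(-\,\cdot)$, $-f$ and $-u$ gives the opposite inequality. Suppose that it fails. Then for some $l\in\R$ and $\delta>0$ the set
$$A=\{Tu\leq l\}\cap\{f\geq l+2\delta\}$$
has positive measure. In the notation of Proposition \ref{prop:ramp}, $h\in W^{s,1}(\pO)$, and on $A$ we have $TU=0$ and $h=1$.

Let $N\geq3$, so that $s\geq\mu-1$. With $k_t(x,y)=(1-|x-y|/t)_+$, define
$$\zeta_t(x)=\frac{\int_\pO k_t(x,y)h(y)\,d\sigma(y)}{\int_\pO k_t(x,y)\,d\sigma(y)}.$$
The denominator is comparable to $t^{N-1}$. Subtracting $h(x)$ under the integral, we get for almost every $x$
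$$|\zeta_t(x)-h(x)|+t|\nabla\zeta_t(x)|\leq Ct^{1-N}\int_{\pO\cap B(x,t)}|h(x)-h(y)|\,d\sigma(y).$$
The right-hand side is bounded. Its integral in $x$ is $o(t^s)$, by absolute continuity of the integral defining $[h]_{s,\pO}$. Thus $E=o(t^s)$ for $\zeta=\zeta_t$, and the right-hand side of \eqref{eq:ramp} tends to zero. The left-hand side tends to $\int_\pO(h-TU)_+\,d\sigma\geq\sigma(A)$, a contradiction.

Let $N=2$, and put $\tilde h=\Theta_{l+\delta,\delta}(f)\in W^{s,1}(\pO)$. Then $\tilde h=1$ on $A$, and $h=1$ wherever $\tilde h>0$. Denote by $\Gamma_r$ the boundary arc of length $2r$ centred at $x_0$. For almost every $x_0\in\pO$,
\begin{equation}\label{eq:goodpoint}
|Du|(\Omega\cap B(x_0,3r))=o(r),\qquad[\tilde h]_{s,\Gamma_r}=o(r).
\end{equation}
The first property follows from differentiation of measures, as $|Du|$ is concentrated in $\Omega$. For the second, the integrable functions
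$$H_i(x)=\int_{\pO\cap B(x,1/i)}\frac{|\tilde h(x)-\tilde h(y)|}{|x-y|^{1+s}}\,d\sigma(y)$$
decrease to zero almost everywhere, and $[\tilde h]_{s,\Gamma_r}\leq\int_{\Gamma_r}H_i\,d\sigma$ for small $r$. So it holds at every common Lebesgue point with $H_i(x_0)\to0$.

Fix a density point $x_0$ of $A$ satisfying \eqref{eq:goodpoint}. The fractional Sobolev--Poincar\'e inequality on an interval (see \cite{DPV}) bounds the $L^{1/(1-s)}(\Gamma_r)$ distance between $\tilde h$ and its mean by $C[\tilde h]_{s,\Gamma_r}$, with $C$ independent of $r$. The mean is at least $1/2$ for small $r$. Since $s\geq s_*$, it follows that
$$\sigma(\Gamma_r\cap\{\tilde h=0\})=o\big(r^{1/(1-s)}\big)=o\big(r^{(\mu+1)/(3-\mu)}\big).$$
Let $\zeta$ equal $1$ at $x_0$, vanish outside $\Gamma_r$, and be affine in arc length on each half of $\Gamma_r$. Take $t=\kappa r^{2/(3-\mu)}$, where $\kappa\in(0,1)$ is fixed. Then $t\leq r$ for small $r$, and
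$$t^{3-\mu}\int_\pO|\nabla\zeta|^2\,d\sigma=2\kappa^{3-\mu}r,\qquad t^{1-\mu}\int_\pO(\zeta-h)_+\,d\sigma=o(r).$$
The left-hand side of \eqref{eq:ramp} is $r-o(r)$. Dividing by $r$ and letting $r\to0$ gives $1\leq2C\kappa^{3-\mu}$, which is false for small $\kappa$.
\end{proof}

\subsection{Nonexistence}

We now make the scales of the Cantor construction explicit. Each gap is the source of a tube of flux which spreads out as it moves away from the boundary. Divergence-free fields obeying a quadratic constraint like the one in \eqref{eq:tube} below were studied, for a different purpose, by Leonardi and Saracco \cite{LS}.

\begin{proposition}\label{prop:perforated}
Let $0<s<s_*$. There are $a\in(0,\mu-1)$, constants $c,C>0$ with $c\,d^a\leq1/2$ in $\Omega$, and a compact set $K_0\subset\pO$ such that
\begin{equation}\label{eq:margin}
\int_{K_0}Tv\,d\sigma\leq\int_\Omega(1-c\,d^a)\,|Dv|+C\int_\Omega v\,dx\qquad\text{for all }v\in BV(\Omega),\ v\geq0.
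\end{equation}
Moreover, $K_0$ contains compact sets $K$ of arbitrarily small positive measure with $\chi_K\in W^{s,1}(\pO)$.
\end{proposition}

\begin{proof}
Let $n=N-1$. Take a $C^2$ parametrisation $X$ of a part of $\pO$, defined near a closed cube $Q\subset\R^n$. Fix $s'\in(s,s_*)$, and put
$$\rho_k=2^{-k/s'},\qquad\ell_k=2^{k/n}\rho_k.$$
Note that $\ell_k\to0$, since $s'<1$. The gaps of generation $k$ are the open balls $B(e,\rho_k)$ with $e\in\ell_k\mathbb Z^n$. At most $C\ell_k^{-n}$ of them meet $Q$, and these have total measure at most $C2^{-k}$. Choose $k_0\geq1$ so large that the union $O$ of the gaps with $k\geq k_0$ satisfies $|Q\setminus O|>0$, and set $K_0=X(Q\setminus O)$.

The $W^{s,1}(\R^n)$ seminorm of characteristic functions is subadditive under unions and differences of sets, and equals $C\rho^{n-s}$ for a ball of radius $\rho$. Furthermore,
$$\sum_k\ell_k^{-n}\rho_k^{n-s}=\sum_k2^{-k(1-s/s')}<\infty.$$
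Hence, for each closed cube $Q_1\subset Q$, the set $K=X(Q_1\setminus O)$ has $\chi_K\in W^{s,1}(\pO)$. Small cubes around a density point of $Q\setminus O$ give the last assertion.

To prove \eqref{eq:margin}, we work first in the half-space of points $(y,\tau)\in\R^n\times[0,\infty)$. Let $R_k(0)=\rho_k$, let $R_k'=(R_k/\rho_k)^{n/2}$ until the time $T_k$ at which $R_k$ reaches $\sqrt n\,\ell_k$, and keep $R_k$ constant afterwards. Then
\begin{equation}\label{eq:time}
T_k=\int_{\rho_k}^{\sqrt n\,\ell_k}\Big(\frac{\rho_k}R\Big)^{n/2}dR\leq\begin{cases}2\cdot2^{k/2}\rho_k,&n=1,\\ Ck\rho_k,&n\geq2.\end{cases}
\end{equation}
Define
$$M_{k,e}=\Big(\frac{\rho_k}{R_k}\Big)^n\Big(1-\frac{|y-e|}{R_k}\Big)_+,\qquad V_{k,e}=M_{k,e}\,\frac{R_k'}{R_k}\,(y-e),$$
and let $M_k$ and $V_k$ be the sums of these functions over $e\in\ell_k\mathbb Z^n$. Each pair satisfies $\partial_\tau M_{k,e}+\dive_yV_{k,e}=0$. At any point the number of nonzero terms is bounded in terms of $n$, so $M_k\leq C(\rho_k/R_k)^n$. Also, $|V_k|\leq R_k'M_k$. Finally, each $y$ lies within $\sqrt n\,\ell_k/2$ of the lattice. These observations give
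\begin{equation}\label{eq:tube}
0\leq M_k\leq C,\qquad|V_k|^2\leq CM_k,\qquad M_k\geq c\,2^{-k}\ \text{ for }\tau\geq T_k.
\end{equation}

Fix $\gamma>0$, to be specified by the chart below, and set
$$M=\kappa\sum_{k\geq k_0}k^{-2}M_k,\qquad V=\kappa\sum_{k\geq k_0}k^{-2}V_k.$$
By \eqref{eq:tube} and the Cauchy--Schwarz inequality, we can choose $\kappa>0$ so small that $M\leq1/2$ and $|V|^2\leq\gamma^2M/2$. Then
\begin{equation}\label{eq:ball}
(1-M)^2+\gamma^{-2}|V|^2\leq1-M\leq(1-M/2)^2.
\end{equation}

Define $a_0$ by $1/a_0=1/s'-1/2$ if $n=1$, and by $a_0=s'$ if $n\geq2$. In both cases $s'<s_*$ is equivalent to $a_0<\mu-1$. Fix $a\in(a_0,\mu-1)$. By \eqref{eq:time}, $T_k\leq Ck2^{-k/a_0}$. Given $\tau\in(0,1]$, apply the last inequality in \eqref{eq:tube} with the first $k\geq k_0$ for which $Ck2^{-k/a_0}\leq\tau$. Since $a>a_0$, this shows that $M(y,\tau)\geq2c_1\tau^a$ for some $c_1>0$.

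Let $w\geq0$ be of class $C^1$, with compact support in $\R^n\times[0,1)$. The function $M(\cdot,0)$ vanishes outside $O$. Integrating by parts and using \eqref{eq:ball}, we obtain
\begin{equation}\label{eq:flat}
\begin{split}
\int_{Q\setminus O}w(y,0)\,dy&\leq\int_{\R^n}(1-M(y,0))\,w(y,0)\,dy\\
&=-\iint\big((1-M)\,\partial_\tau w-V\cdot\nabla_yw\big)\,dy\,d\tau\\
&\leq\iint(1-c_1\tau^a)\sqrt{|\partial_\tau w|^2+\gamma^2|\nabla_yw|^2}\,dy\,d\tau.
\end{split}
\end{equation}

We return to $\Omega$ through the $C^1$ coordinates $\Psi(y,\tau)=X(y)-\tau\nu(X(y))$, in which $d=\tau$. The vector $\partial_\tau\Psi$ is a unit vector orthogonal to the bounded vectors $\partial_{y_i}\Psi$. So we can fix $\gamma$, depending only on the chart, such that
$$|\partial_\tau(v\circ\Psi)|^2+\gamma^2|\nabla_y(v\circ\Psi)|^2\leq|\nabla v|^2\circ\Psi$$
for all $v\in C^1(\overline\Omega)$. The Jacobian $\mathcal J$ of $\Psi$ satisfies $\mathcal J\geq(1-C\tau)\mathcal J_0$, where $\mathcal J_0(y)$ is the area element of $X$ and is of class $C^1$. Since $a<1$, there is $\tau_1\in(0,1)$ such that
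$$(1-c_1\tau^a)\mathcal J_0\leq(1-c_1\tau^a/2)\mathcal J\qquad\text{for }\tau<\tau_1.$$
Take a smooth cutoff $0\leq\psi\leq1$, equal to $1$ on $Q\times\{0\}$ and supported in the chart and in $\{\tau<\tau_1\}$. Apply \eqref{eq:flat} to $w=\psi\,\mathcal J_0\,(v\circ\Psi)$. The terms containing derivatives of $\psi\mathcal J_0$ contribute at most $C\int_\Omega v\,dx$. This gives \eqref{eq:margin}, for a sufficiently small $c$, for nonnegative $v\in C^1(\overline\Omega)$. Both sides are continuous under strict convergence in $BV(\Omega)$, so the general case follows by approximation.
\end{proof}

The margin $c\,d^a$ in \eqref{eq:margin} replaces the constant margin $1-\theta$ of Proposition \ref{prop:sup}. To use it, we need a weighted Sobolev inequality.

\begin{lemma}\label{lem:weighted}
Let $a,b>0$ and $a+b<1$. There are $r>1$ and $C$ such that all bounded nonnegative $v\in BV(\Omega)$ satisfy
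$$\bigg(\int_\Omega v^rd^{-b}\,dx\bigg)^{1/r}\leq CY,\qquad\text{where}\quad Y=\int_\Omega d^a|Dv|+\int_\Omega v\,dx.$$
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth cutoff equal to $1$ near $\pO$ and supported where $d$ is of class $C^2$. The field $\psi\,d^a\nabla d$ vanishes on $\pO$, and its divergence is $a\,d^{a-1}+O(1)$. Integration by parts gives $\int_\Omega v\,d^{a-1}\,dx\leq CY$. Hence the $BV$ norm of $d^av$ is at most $CY$, and so is its norm in $L^{N'}(\Omega)$, where $N'=N/(N-1)$.

Since $a-1<-b$, we can choose $\eta\in(0,1)$ with $(1-\eta)(a-1)+\eta aN'\leq-b$. Put $r=1-\eta+\eta N'$. By H\"older's inequality,
$$\int_\Omega v^rd^{-b}\,dx\leq C\int_\Omega(v\,d^{a-1})^{1-\eta}(v\,d^a)^{\eta N'}\,dx\leq CY^r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(2)]
Take $a$, $c$ and $K_0$ from Proposition \ref{prop:perforated}, and let $K\subset K_0$ be one of the small sets described there. All constants below are independent of $K$. Let $u$ minimise $J_{\chi_K}$, so that $0\leq u\leq1$ by Lemma \ref{lem:flux}. For $l\geq0$ put $v_l=(u-l)_+$. Comparison with $\min\{u,l\}$ gives
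\begin{equation}\label{eq:compare}
\int_\Omega F(Dv_l)+\int_{\pO\setminus K}Tv_l\,d\sigma\leq\int_KTv_l\,d\sigma.
\end{equation}
By \eqref{Hmu} and Young's inequality,
$$F(\xi)\geq\Big(1-\frac c2\,d^a\Big)|\xi|-Cd^{-b},\qquad b=\frac{a(2-\mu)}{\mu-1}.$$
Here $a+b=a/(\mu-1)<1$. In particular, $A(l)=\int_{\{u>l\}}d^{-b}\,dx$ is finite. We use the last inequality on $\{u>l\}$ and combine it with \eqref{eq:margin} and \eqref{eq:compare}. Since $\int_\Omega v_l\,dx\leq|\{u>l\}|\leq CA(l)$, we obtain
$$\int_\Omega d^a|Dv_l|+\int_\Omega v_l\,dx\leq CA(l).$$
Lemma \ref{lem:weighted} now gives $(l'-l)A(l')^{1/r}\leq CA(l)$ for $l'>l$. By Lemma \ref{lem:iteration},
\begin{equation}\label{eq:final}
\esssup u\leq\tfrac12+CA(\tfrac12)^{1-1/r}.
\end{equation}

It remains to make $A(\frac12)$ small. By \eqref{eq:compare},
$$\int_\Omega F(Du)+\int_\pO Tu\,d\sigma\leq2\sigma(K).$$
The last inequality in \eqref{eq:growth} and the Poincar\'e inequality with boundary term then give, for every $\eta>0$,
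$$\int_\Omega u\,dx\leq C\bigg(|Du|(\Omega)+\int_\pO Tu\,d\sigma\bigg)\leq C\eta+C_\eta\,\sigma(K).$$
Thus $|\{u>\frac12\}|\to0$ as $\sigma(K)\to0$, uniformly over all minimisers. As $d^{-b}$ is integrable, also $A(\frac12)\to0$. For $K$ of sufficiently small positive measure, \eqref{eq:final} shows that every minimiser satisfies $u\leq3/4$. Such a function does not have trace $\chi_K$, so \eqref{D} has no solution.
\end{proof}

We close with a counterpart of the main theorem of \cite{Gor}. All the integrands \eqref{eq:model} have the same recession function, and therefore the same boundary penalty. Nevertheless, they have different sets of solvable data.

\begin{corollary}
Let $\Omega$ be a bounded $C^2$ domain in $\R^N$, $N\geq2$, and let $1<\mu_1<\mu_2<2$. There is a compact set $K\subset\pO$ such that \eqref{D} with $f=\chi_K$ has a solution for $F_{\mu_1}$ and has no solution for $F_{\mu_2}$.
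\end{corollary}

\begin{proof}
The exponent $s_*$ is strictly increasing in $\mu$. Take $s=s_*(\mu_1)$, choose $K$ by Theorem \ref{thm:threshold}(2) for $\mu_2$, and apply Theorem \ref{thm:threshold}(1) for $\mu_1$.
\end{proof}

\end{document}
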